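\documentclass[10pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Endpoint ill-posedness of the half-wave equation]{Ill-posedness of the Half-Wave Equation \\ at the Endpoint Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Hamiltonian half-wave equation
$$
i\partial_t u=\sqrt{m^2-\Delta}\,u\pm|u|^{p-1}u
$$
in dimension $d\geq 2$, with $m\geq 0$ and an odd power $p\geq 3$. For the cubic equation in $d=2,3$ and the quintic equation in $d=2$, Strichartz estimates solve the Cauchy problem in $H^s$ when $s>\frac{d+1}{4}$, and the endpoint has been an open question.

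We first prove norm inflation near every smooth datum for $\frac12<s\leq\frac{d+1}{4}$. This includes the scaling-critical spaces $H^1(\R^3)$ for the cubic equation and $H^{3/4}(\R^2)$ for the quintic equation. We then show that a generic datum in $H^1(\R^3)$ launches no local $H^1$ solution of the cubic equation. The main step is to prescribe the values of the nonlinear solution along a light ray, up to a small error, by an arbitrarily small change of the data.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

\subsection{Setting of the problem}

This paper is concerned with the Cauchy problem
\begin{equation}\label{eq:hw}
(HW)\ \ \left\{\begin{array}{l} i\partial_t u=D_m u+f(u),\qquad f(u)=\sigma|u|^{2k}u,\\ u(0,x)=u_0(x),\quad u:[0,T]\times\R^d\to\C,\end{array}\right.
\end{equation}
where $D_m=\sqrt{m^2-\Delta}$, $m\geq0$, $\sigma\in\{\pm1\}$, $d\geq2$, and $k\geq1$ is an integer. We write $p=2k+1$. The case $m=0$ is the half-wave equation, and the case $m>0$ is the semi-relativistic Schr\"odinger equation. Smooth solutions conserve
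\begin{align*}
&{\rm Mass}:\ \ \int|u|^2,\\
&{\rm Energy}:\ \ \frac12\int|D_m^{1/2}u|^2+\frac{\sigma}{p+1}\int|u|^{p+1}.
\end{align*}
Two exponents govern the local theory:
$$
s_c=\frac d2-\frac1{p-1},\qquad s_*=\frac{d+1}{4}.
$$
The first comes from the scaling $u\mapsto\lambda^{\frac1{p-1}}u(\lambda t,\lambda x)$ of the massless equation. The second comes from Knapp wave packets. A packet of height one, frequency $N$ and dimensions $N^{-1}\times(N^{-1/2})^{d-1}$ follows a light ray for a time of order one, and its $H^{s}$ norm is about $N^{s-s_*}$.

We recall what is known for $m=0$ and $d\in\{2,3\}$. By the work of Dinh \cite{Di} and Hidano and Wang \cite{HW}, problem \eqref{eq:hw} is locally well-posed in $H^s$ if
\begin{equation}\label{eq:range}
s\geq s_c\quad\mbox{and}\quad s>s_*.
\end{equation}
For $0<s<s_c$, the flow is discontinuous at the origin; this is shown in \cite{Di} by the method of Christ, Colliander and Tao \cite{CCT}. Above the energy space $H^{1/2}$, three cases remain:
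\begin{equation}\label{eq:open}
\begin{array}{lll}
d=3,& p=3,& s=1=s_c,\\
d=2,& p=5,& s=\frac34=s_c,\\
d=2,& p=3,& \frac12<s\leq\frac34.
\end{array}
\end{equation}
They are among the cases left open in \cite{Di}. In the first two, a contraction argument would need the Strichartz estimates in $L^2_tL^\infty_x(\R\times\R^3)$ and $L^4_tL^\infty_x(\R\times\R^2)$, which are false \cite{KM,FW}. Both estimates hold for radial functions, and accordingly the radial problem is well-posed at the critical regularity \cite[Remark 1.1]{HW}. See \cite{BGV} for further radial results and \cite{FGO} for a dissipative variant.

The failure of a linear estimate does not decide the nonlinear question. The cubic Dirac equation on $\R^3$ has the same scaling and lacks the same estimate. It is globally well-posed for small $H^1$ data under an angular regularity assumption \cite{MNNO}, and Bejenaru and Herr \cite{BH} removed that assumption for a nonlinearity with null structure.

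\subsection{The second-order wave problem}

For real wave equations such as
$$
(NLW)\ \ \partial_t^2u-\Delta u=(\partial_tu-\partial_{x_1}u)^p,
$$
ill-posedness by concentration along a light ray goes back to Lindblad \cite{Li}. The equation behaves along the ray like an ODE whose solutions blow up. Hidano and Wang \cite[Remark 1.2]{HW} transferred counterexamples of this kind, for $s<s_*$, to half-wave equations with nonlinearities such as $i|\Re u|^p$. Liu and Wang \cite{LW} reached the endpoint for $(NLW)$, and deduced ill-posedness in $H^{s}$, $s\leq s_*$, for a half-wave equation with a specially chosen nonlinear term. These are the closest earlier results that we know.

Their mechanism is absent from \eqref{eq:hw}. The ODE $i\dot u=f(u)$ preserves $|u|$. Moreover, a weak high-frequency wave riding on a solution $u$ sees only the real potential $\sigma(k+1)|u|^{2k}$. However large this potential is on the ray, it rotates the phase of the wave and does not amplify it.

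\subsection{Statement of the main results}

We show that \eqref{eq:hw} is nevertheless ill-posed in all the cases \eqref{eq:open}. By a \emph{smooth solution} on $[0,T]$ we mean a solution that belongs to $C^0([0,T];H^r(\R^d))$ for every $r$. The result is stated in the Besov scale; recall that $H^s=B^s_{2,2}\subset B^s_{2,\infty}$.

\begin{thm}[Norm inflation up to the endpoint]\label{thm:inflation}
Let $d\geq2$, $k\geq1$, $m\geq0$, $\sigma=\pm1$, and let
$$
\frac12<s\leq\frac{d+1}{4},\qquad 1<q\leq\infty.
$$
For every $u_0\in H^\infty(\R^d)$ and every $\eps>0$, there exist $\phi\in C_c^\infty(\R^d)$, a time $0<T<\eps$, and a smooth solution $u$ of \eqref{eq:hw} on $[0,T]$ with $u(0)=u_0+\phi$, such that
$$
\|\phi\|_{B^s_{2,q}}<\eps\quad\mbox{and}\quad\|u(T)\|_{B^s_{2,\infty}}>\frac1\eps.
$$
\end{thm}

For the cubic equation in three dimensions, even existence fails.

\begin{thm}[Nonexistence for generic data]\label{thm:generic}
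Let $d=3$, $k=1$, $m\geq0$ and $\sigma=\pm1$. There is a dense $G_\delta$ subset $\mathcal O$ of $H^1(\R^3)$ such that, for $u_0\in\mathcal O$ and any $T>0$, problem \eqref{eq:hw} has no solution in $C^0([0,T];H^1)$. If $\sigma=+1$, it has no solution in $L^\infty(0,T;H^1)\cap C^0([0,T];L^2)$ either.
\end{thm}

{\it Comments on the results.}

\medskip
{\it 1. The exact range}: Let $m=0$, $d\in\{2,3\}$, $p\geq3$ odd and $s>\frac12$. Theorem \ref{thm:inflation} and the results of \cite{Di,HW} quoted above show that \eqref{eq:hw} is locally well-posed in $H^s$ \emph{if and only if} \eqref{eq:range} holds. The restriction $s>\frac12$ in Theorem \ref{thm:inflation} cannot be dropped in general: for $(d,p)=(2,3)$, the conservation laws exclude inflation of small $H^{1/2}$ norms.

\medskip
{\it 2. Role of symmetry}: The perturbation $\phi$ constructed below can be taken invariant under rotations about the $x_1$-axis. Hence radial symmetry in the critical theory on $\R^3$ cannot be weakened to axial symmetry.

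\medskip
{\it 3. Failure of space-time bounds}: Proposition \ref{prop:control} shows that every continuous function on $[0,T]$ is a uniform limit of traces $t\mapsto u(t,te_1)$ of smooth solutions whose data tend to zero in $H^{s_*}$. The endpoint Strichartz estimates therefore fail for the nonlinear flow itself, for arbitrarily small data.

\medskip
{\it 4. Related techniques}: The superposition of Knapp packets at many scales along one ray is the linear counterexample of Klainerman and Machedon \cite{KM}. The plan of building a large background from many scales and then deforming a much finer wave resembles the work of Bourgain and Li \cite{BL} on the Euler equations. In one dimension, the degeneracy of the half-wave operator on positive frequencies, in a frame moving at nearly unit speed, yields the small solitary waves of \cite{KLR}. It also underlies the Szeg\H{o} approximation \cite{GG,Po}, which was applied to ill-posedness in \cite{CP}. Exponential growth for a quadratic Szeg\H{o} equation on the circle was found by Thirouin \cite{Th}. For the Wiener algebra in geometric optics, see \cite{CDS}. The new ingredients here are the nonlinear control of the trace and its use to force a resonance.

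\medskip
Several questions are not answered here. Our solutions are smooth on $[0,T]$, and we do not claim that small smooth data can blow up. The space $B^{s_*}_{2,1}$ is out of reach of our argument, as are powers $p$ that are not odd integers.

\medskip
{\bf Notation and Definitions}. We write $x=(x_1,x')\in\R\times\R^{d-1}$ and $e_1=(1,0)$. Rescaled variables are called $(z,y)\in\R\times\R^{d-1}$, with dual variables $(\zeta,\eta)$. We set $(g,h)=\int\bar gh$ and normalize the Fourier transform by $g(x)=\int e^{ix\cdot\xi}\hat g(\xi)\,d\xi$.

The Wiener algebra $\A$ has the norm $\|g\|_\A=\|\hat g\|_{L^1}$. It satisfies
$$
\|g\|_{L^\infty}\leq\|g\|_\A=\|\bar g\|_\A,\qquad\|gh\|_\A\leq\|g\|_\A\|h\|_\A,
$$
and invertible affine changes of variables act on it isometrically. If $a$ is a real symbol, then $e^{-ita}$ is a strongly continuous group of isometries of $\A$. Let $\Pi$ be the Fourier multiplier $\mathbf 1_{\{\zeta>0\}}$, and let $\A_+=\Pi\A$. This is a closed subalgebra, and
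\begin{equation}\label{eq:conj}
\Pi\bar g=0\quad\mbox{for }g\in\A_+.
\end{equation}
On $\A_+$ we use the multiplier $H$ with symbol $|\eta|^2/(2\zeta)$. Equations in $\A$ or $\A_+$ are understood in Duhamel form. The \emph{trace} of a solution $u$ is the function $U(t)=u(t,te_1)$, and $\|U\|_\infty$ is its supremum norm on $[0,T]$.

For $N\geq1$ and $0<\theta\leq\frac12$, we put
$$
(S^\theta_Ng)(x)=g(Nx_1,N^\theta x').
$$
Let $s=\frac12(1+(d-1)\theta)$. As $\theta$ runs through $(0,\frac12]$, the exponent $s$ runs through $(\frac12,s_*]$. A change of variables gives $\|S_N^\theta g\|_{H^r}\leq N^{r-s}\|g\|_{H^r}$ for $r\geq0$. Interpolating between $r=0$ and $r=2s$, we obtain
\begin{equation}\label{eq:cost}
\|S^\theta_Ng\|_{B^s_{2,1}}\leq C\|g\|_{H^{2s}}\quad\mbox{uniformly in }N\geq1.
\end{equation}

\section{Sketch of the Proof of Theorem \ref{thm:inflation}}

This section is only a guide to the rigorous arguments that follow. Let $u$ be a solution with trace $U$, and add to it a packet $w(t,N(x_1-t),N^\theta x')$. As $N\to\infty$, the packet sees $u$ only through $U$. Its negative frequencies in $z$ oscillate rapidly in time and drop out. We are left with the \emph{paraxial equation}
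\begin{equation}\label{eq:par}
i\partial_tw=\nu Hw+\Pi\big(f(U(t)+w)-f(U(t))\big),\qquad w(t)\in\A_+,
\end{equation}
where $\nu=1$ if $\theta=\frac12$ and $\nu=0$ if $\theta<\frac12$.

We first use this reduction with $\theta=\frac12$ to shape the trace. A packet of size $h$ changes $U$ by $h$ times a nearly arbitrary function of time, up to an error $O(h^2)$. Thus $J=1/h$ packets, each much finer than the previous one, move $U$ to any target. Their frequencies are disjoint, so the total $B^{s_*}_{2,q}$ norm is only $O(J^{1/q-1})$.

We then choose the target
$$
U_*(t)=Ae^{-i\Omega t},\qquad\Omega=\sigma(k+1)A^{2k},\qquad A\gg1.
$$
This background rotates exactly as fast as a small packet riding on it, which makes the quadratic terms in \eqref{eq:par} resonant. Their coefficient is of order $A^{2k-1}$. In the rotating frame and on a short time scale, they produce the equation
\begin{equation}\label{eq:quad}
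i\partial_\tau W=\sigma\Pi(W^2+2|W|^2).
\end{equation}
It has small solutions which keep their height and contract exponentially in $z$. A contraction by a factor $R$ multiplies the $H^s$ norm by about $R^{s-1/2}$, and this is the inflation.

All approximations are made in $\A$, whose norm does not see the scales of the packets. Sobolev norms enter only at the initial and final times.

\section{Reduction to the Paraxial Equation}

We begin by justifying \eqref{eq:par}. Note that $f(U+w)-f(U)$ is a polynomial in $w,\bar w$ without constant term, and so it belongs to $\A$ for $U\in\C$ and $w\in\A$.

\begin{prop}[Adding one packet]\label{prop:layer}
Let $0<\theta\leq\frac12$, with $\nu$ as in \eqref{eq:par}. Let $u\in C^0([0,T];\A)$ solve \eqref{eq:hw} with trace $U$, and let $w\in C^0([0,T];\A_+)$ solve \eqref{eq:par}. Then, for all large $N$, the solution $u_N$ of \eqref{eq:hw} with datum $u(0)+S^\theta_Nw(0)$ exists in $C^0([0,T];\A)$ and has the form
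\begin{equation}\label{eq:form}
u_N(t,x)=u(t,x)+w_N\big(t,N(x_1-t),N^\theta x'\big),
\end{equation}
where $w_N\to w$ in $C^0([0,T];\A)$ as $N\to\infty$.
\end{prop}

\begin{proof}
{\bf Step 1: The rescaled equation.} Put
$$
b_N(t,z,y)=u(t,t+N^{-1}z,N^{-\theta}y),\qquad H_N=\sqrt{m^2+N^2\zeta^2+N^{2\theta}|\eta|^2}-N\zeta.
$$
The function \eqref{eq:form} is the required solution exactly when
\begin{equation}\label{eq:wN}
i\partial_tw_N=H_Nw_N+F_N(t,w_N),\qquad w_N(0)=w(0),
\end{equation}
where $F_N(t,g)=f(b_N(t)+g)-f(b_N(t))$. Since $\|b_N(t)\|_\A=\|u(t)\|_\A$, the maps $F_N(t,\cdot)$ are Lipschitz on bounded subsets of $\A$, uniformly in $N$ and $t$. By Lemma \ref{lem:stab}, it suffices to show that
$$
\rho_N=\sup_{t\in[0,T]}\Big\|w(t)-e^{-itH_N}w(0)+i\int_0^te^{-i(t-t')H_N}F_N(t',w(t'))\,dt'\Big\|_\A\to0.
$$

\medskip
{\bf Step 2: Freezing the background.} For $g\in\A$ and fixed $t$, the Fourier representation of $u(t)$ gives
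$$
\|(b_N(t)-U(t))g\|_\A\leq\int|\hat u(t,\xi)|\,\big\|\hat g\big(\cdot-(N^{-1}\xi_1,N^{-\theta}\xi')\big)-\hat g\big\|_{L^1}\,d\xi.
$$
The right side tends to zero, by continuity of translations in $L^1$ and dominated convergence. The same holds for $\overline{b_N(t)}-\overline{U(t)}$. Now $F_N(t,w)$ is a linear combination of monomials in $b_N,\overline{b_N},w,\bar w$, each containing a factor $w$ or $\bar w$. Replacing the background factors one at a time, we find that
$$
F_N(t,w(t))\to G(t):=f(U(t)+w(t))-f(U(t))\quad\mbox{in }\A
$$
for each $t$, with a uniform bound. Hence the convergence also holds in $L^1(0,T;\A)$.

\medskip
{\bf Step 3: Positive and negative frequencies.} For $\zeta>0$ we have
$$
H_N=\frac{m^2+N^{2\theta}|\eta|^2}{\sqrt{m^2+N^2\zeta^2+N^{2\theta}|\eta|^2}+N\zeta}\to\nu\frac{|\eta|^2}{2\zeta},
$$
whereas $H_N\geq2N|\zeta|\to\infty$ for $\zeta<0$. Let $\Gamma=|\hat w(0)|+\int_0^T|\hat G(t)|\,dt$, which belongs to $L^1(\R^d)$. Step 2 and the Duhamel formula for \eqref{eq:par} yield
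\begin{align*}
\rho_N\leq o(1)&+\int_{\zeta>0}\min\{2,T|H_N-\nu H|\}\,\Gamma\,d\zeta\,d\eta\\
&+\int_{\zeta<0}\sup_{t\in[0,T]}\Big|\int_0^te^{it'H_N}\hat G(t',\zeta,\eta)\,dt'\Big|\,d\zeta\,d\eta.
\end{align*}
Both integrands are bounded by $2\Gamma$. The first tends to zero pointwise. The second tends to zero almost everywhere by the Riemann--Lebesgue lemma, which is uniform in the upper limit $t$, as one sees by approximation with step functions. Dominated convergence gives $\rho_N\to0$.
\end{proof}

\section{Control of the Trace on a Light Ray}

Throughout this section $\theta=\frac12$ and $\nu=1$. For $U\in C^0([0,T])$ and $g\in\A_+$, we define
$$
\Theta_U(t)=\sigma(k+1)\int_0^t|U(t')|^{2k}\,dt',\qquad\mathcal Tg(t)=(e^{-itH}g)(0).
$$
The first lemma computes the effect of a small packet on the trace.

\begin{lemma}\label{lem:small}
Let $T,M>0$. There are $h_0,C>0$, depending only on $T$, $M$ and $k$, with the following property. If $\|U\|_\infty\leq M$, $g\in\A_+$, $\|g\|_\A\leq M$ and $0<h\leq h_0$, then the solution of \eqref{eq:par} with datum $hg$ exists on $[0,T]$, and
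$$
\sup_{t\in[0,T]}\big|w(t,0)-he^{-i\Theta_U(t)}\mathcal Tg(t)\big|\leq Ch^2.
$$
\end{lemma}

\begin{proof}
The part of $f(U+w)-f(U)$ that is linear in $(w,\bar w)$ equals
$$
\sigma(k+1)|U|^{2k}w+\sigma k|U|^{2k-2}U^2\bar w.
$$
By \eqref{eq:conj}, for $w\in\A_+$ with $\|w\|_\A\leq1$,
$$
\big\|\Pi(f(U+w)-f(U))-\Theta_U'w\big\|_\A\leq C\|w\|_\A^2.
$$
The function $\tilde w=he^{-i\Theta_U}e^{-itH}g$ solves $i\partial_t\tilde w=H\tilde w+\Theta_U'\tilde w$. It therefore satisfies the Duhamel formula for \eqref{eq:par} up to an error $O(h^2)$ in $\A_+$. Lemma \ref{lem:stab} gives $\|w(t)-\tilde w(t)\|_\A\leq Ch^2$, and we evaluate at the origin.
\end{proof}

Let $\mathcal G$ be the space of all $g$ such that $\hat g\in C_c^\infty(\{\zeta>0\})$ and $\hat g$ is radial in $\eta$. The next lemma uses the transverse variables, and hence the assumption $d\geq2$.

\begin{lemma}\label{lem:dense}
The subspace $\mathcal T\mathcal G$ is dense in $C^0([0,T];\C)$.
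\end{lemma}

\begin{proof}
Suppose that a complex measure $\varrho$ on $[0,T]$ annihilates $\mathcal T\mathcal G$, and put $E(\omega)=\int e^{-it\omega}d\varrho(t)$. Then
$$
\int E\Big(\frac{|\eta|^2}{2\zeta}\Big)\hat g(\zeta,\eta)\,d\zeta\,d\eta=0\quad\mbox{for all }g\in\mathcal G.
$$
The first factor is continuous on $\{\zeta>0\}$ and radial in $\eta$, so it vanishes there. Thus $E=0$ on $(0,\infty)$. As $E$ is entire, we get $E\equiv0$ and $\varrho=0$. The Hahn--Banach theorem completes the proof.
\end{proof}

\begin{prop}[Prescribing the trace]\label{prop:control}
Let $v$ be a smooth solution of \eqref{eq:hw} on $[0,T]$. For all $U_*\in C^0([0,T])$, $q>1$ and $\delta>0$, there is a smooth solution $u$ on $[0,T]$ whose trace $U$ satisfies
$$
\|U-U_*\|_\infty\leq\delta,\quad\mbox{while}\quad\|u(0)-v(0)\|_{B^{s_*}_{2,q}}\leq\delta.
$$
\end{prop}

\begin{proof}
We may assume $\delta\leq1$ and $q<\infty$. Let $V$ be the trace of $v$, and set
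$$
Y=U_*-V,\qquad M_0=\|V\|_\infty+\|U_*\|_\infty+1.
$$

\medskip
{\bf Step 1: A finite family of profiles.} The functions $\Theta_U$ with $\|U\|_\infty\leq M_0$ are uniformly bounded and uniformly Lipschitz. By the Arzel\`a--Ascoli theorem, the functions $e^{i\Theta_U}Y$ form a precompact subset of $C^0([0,T])$. Lemma \ref{lem:dense} then provides a \emph{finite} set $\mathcal F\subset\mathcal G$ such that
\begin{equation}\label{eq:net}
\min_{g\in\mathcal F}\big\|e^{-i\Theta_U}\mathcal Tg-Y\big\|_\infty\leq\frac\delta3\quad\mbox{whenever }\|U\|_\infty\leq M_0.
\end{equation}
Let $h_0$ and $C$ be given by Lemma \ref{lem:small} with $M=M_0+\max_{g\in\mathcal F}\|g\|_\A$. We take $h=1/J$, where the integer $J$ is so large that $h\leq h_0$ and $Ch\leq\delta/3$. Observe that $\mathcal F$ does not depend on $J$.

\medskip
{\bf Step 2: Iteration.} We construct smooth solutions $u^{0}=v,u^{1},\dots,u^{J}$ on $[0,T]$ whose traces satisfy
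\begin{equation}\label{eq:ind}
\|U_j-V-jhY\|_\infty\leq jh\delta.
\end{equation}
Suppose that $u^{j}$ has been found for some $j<J$. The function $V+jhY$ is a convex combination of $V$ and $U_*$, and hence $\|U_j\|_\infty\leq M_0$. Choose $g_j\in\mathcal F$ as in \eqref{eq:net} for $U=U_j$. Let $w$ solve \eqref{eq:par} with background $U_j$ and datum $hg_j$. By Lemma \ref{lem:small},
$$
\|w(\cdot,0)-hY\|_\infty\leq\frac{h\delta}{3}+Ch^2\leq\frac{2h\delta}3.
$$
By Proposition \ref{prop:layer}, for all sufficiently large $N_j$ the solution $u^{j+1}$ with datum
$$
u^{j+1}(0)=u^{j}(0)+hS^{1/2}_{N_j}g_j
$$
exists on $[0,T]$, and $\|U_{j+1}-U_j-w(\cdot,0)\|_\infty\leq h\delta/3$. This gives \eqref{eq:ind} for $j+1$. The solution $u^{j+1}$ is smooth by Lemma \ref{lem:reg}.

The spectrum of $S^{1/2}_{N_j}g_j$ lies in an annulus $c_1N_j\leq|\xi|\leq c_2N_j$, where $c_1,c_2>0$ depend only on $\mathcal F$. We take $N_j$ so large that no Littlewood--Paley block meets both this annulus and an earlier one.

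\medskip
{\bf Step 3: Size of the perturbation.} Let $u=u^{J}$. By \eqref{eq:ind}, its trace is within $\delta$ of $U_*$. The separation of the spectra and \eqref{eq:cost} give
$$
\|u(0)-v(0)\|_{B^{s_*}_{2,q}}=h\Big(\sum_{j=0}^{J-1}\big\|S^{1/2}_{N_j}g_j\big\|_{B^{s_*}_{2,q}}^q\Big)^{1/q}\leq C_{\mathcal F}\,J^{\frac1q-1}.
$$
Since $q>1$ and $C_{\mathcal F}$ is independent of $J$, this is at most $\delta$ for $J$ large.
\end{proof}

\section{Resonant Compression of a Wave Packet}

Fix a radial function $\chi\in C_c^\infty(\R^{d-1})$ with $0\leq\chi\leq1$ and $\chi(y)=1$ for $|y|\leq1$. We define
$$
g_*(z,y)=\frac{i\sigma\chi(y)}{1-iz}.
$$
Since $\hat g_*=i\sigma e^{-\zeta}\mathbf 1_{\{\zeta>0\}}\hat\chi(\eta)$, we have $g_*\in\A_+\cap H^\infty$.

\begin{lemma}[An explicit solution]\label{lem:explicit}
For every $\mu>0$, the function
$$
W(\tau,z,y)=\frac{i\sigma\mu\chi(y)}{1-iz\,e^{\mu\chi(y)\tau}}
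$$
belongs to $C^1([0,\infty);\A_+)$ and solves \eqref{eq:quad} with $W(0)=\mu g_*$.
\end{lemma}

\begin{proof}
Write $\beta=\mu\chi(y)$ and $W=i\sigma\beta\Phi$, where
$$
\Phi=\frac1{1-ize^{\beta\tau}}=\int_0^\infty\lambda e^{-\lambda\zeta}e^{iz\zeta}\,d\zeta,\qquad\lambda=e^{-\beta\tau}.
$$
The function $\beta\lambda e^{-\lambda\zeta}$ is smooth in $(\tau,y)$ and compactly supported in $y$. All its derivatives in $(\tau,y)$ decay exponentially as $\zeta\to+\infty$, uniformly for bounded $\tau$. Hence $W\in C^1([0,\infty);\A_+)$. The same argument shows that $\beta^2\Phi\in\A_+$.

A direct calculation gives
$$
2|\Phi|^2=\Phi+\bar\Phi,\qquad\partial_\tau\Phi=\beta(\Phi^2-\Phi).
$$
Using \eqref{eq:conj}, we conclude that
$$
\sigma\Pi(W^2+2|W|^2)=\sigma\beta^2(\Phi-\Phi^2)=i\partial_\tau W.\qedhere
$$
\end{proof}

We now realize this solution inside the paraxial equation.

\begin{prop}[Compression]\label{prop:compress}
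Let $\nu\in\{0,1\}$, $R>1$ and $\mu,\delta,T_0>0$. There exist a time $T\in(0,T_0)$, a function $U_*\in C^0([0,T])$, a number $\omega\in\C$ with $|\omega|=1$, and $\delta'>0$ with the following property. If $U\in C^0([0,T])$ and $\|U-U_*\|_\infty\leq\delta'$, then the solution of \eqref{eq:par} with datum $\mu g_*$ exists on $[0,T]$, and
\begin{equation}\label{eq:compress}
\Big|w(T,z,y)-\frac{\omega\mu}{1-iRz}\Big|\leq\delta\quad\mbox{for }z\in\R,\ |y|\leq1.
\end{equation}
\end{prop}

\begin{proof}
{\bf Step 1: The rotating frame.} For $A\geq1$, put
$$
\Omega=\sigma(k+1)A^{2k},\qquad\kappa=\frac{k(k+1)}2A^{2k-1},\qquad U_*(t)=Ae^{-i\Omega t}.
$$
We seek the solution of \eqref{eq:par} with $U=U_*$ in the form $w(t)=e^{-i\Omega t}W_A(\kappa t)$. By gauge invariance, the equation becomes
$$
i\kappa\,\partial_\tau W_A=\nu HW_A+\Pi\big(f(A+W_A)-f(A)\big)-\Omega W_A.
$$
For $Z\in\A_+$, we expand $f(A+Z)=\sigma(A+Z)^{k+1}(A+\bar Z)^k$. By \eqref{eq:conj}, the projection $\Pi$ removes the terms in $\bar Z$ and $\bar Z^2$. Therefore
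$$
\Pi\big(f(A+Z)-f(A)\big)=\Omega Z+\sigma\kappa\,\Pi(Z^2+2|Z|^2)+\kappa\,\mathcal R_A(Z).
$$
Here $\mathcal R_A(Z)$ is the projection of a polynomial in $Z,\bar Z$ whose terms have degree between $3$ and $2k+1$ and coefficients $O(A^{-1})$. The linear terms cancel, and we arrive at
\begin{equation}\label{eq:WA}
i\partial_\tau W_A=\frac\nu\kappa HW_A+\sigma\Pi(W_A^2+2|W_A|^2)+\mathcal R_A(W_A),\qquad W_A(0)=\mu g_*.
\end{equation}

\medskip
{\bf Step 2: The limit $A\to\infty$.} Let $\tau_1=\mu^{-1}\log R$, and let $W$ be given by Lemma \ref{lem:explicit}. As $A\to\infty$, the isometries $e^{-i\tau\nu H/\kappa}$ tend to the identity, uniformly for $\tau\in[0,\tau_1]$ and on compact subsets of $\A_+$. Moreover, $\mathcal R_A(W)\to0$ in $C^0([0,\tau_1];\A_+)$. Thus $W$ satisfies the Duhamel formula for \eqref{eq:WA} on $[0,\tau_1]$ up to an error that tends to zero. The nonlinear terms in \eqref{eq:WA} are Lipschitz on bounded sets, uniformly in $A\geq1$. By Lemma \ref{lem:stab}, we can fix $A$ so large that $W_A$ exists on $[0,\tau_1]$, and
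$$
\|W_A(\tau_1)-W(\tau_1)\|_\A\leq\frac\delta2,\qquad T:=\frac{\tau_1}{\kappa}<T_0.
$$
For $|y|\leq1$ we have $W(\tau_1,z,y)=i\sigma\mu/(1-iRz)$. This proves \eqref{eq:compress} for $U=U_*$, with $\omega=i\sigma e^{-i\Omega T}$ and with $\delta/2$ in place of $\delta$.

\medskip
{\bf Step 3: Perturbation of the background.} The number $A$ is now fixed. If $\|U-U_*\|_\infty\leq\delta'\leq1$, the solution from Step 2 satisfies the Duhamel formula for \eqref{eq:par} with background $U$ up to an error $O(\delta')$. A further application of Lemma \ref{lem:stab} gives \eqref{eq:compress} when $\delta'$ is small enough.
\end{proof}

\section{Norm Inflation}

We can now prove the first main result.

\begin{proof}[Proof of Theorem \ref{thm:inflation}]
Let $\theta=(2s-1)/(d-1)\in(0,\frac12]$, and let $\nu$ be as in \eqref{eq:par}. By Lemma \ref{lem:reg}, there is a smooth solution $v$ with datum $u_0$ on some interval $[0,T_0]$, and we may assume $T_0<\eps$.

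\medskip
{\bf Step 1: A test function.} Choose $\varphi_1\in\mathcal S(\R)$ with $\operatorname{supp}\hat\varphi_1\subset[1,2]$, and a real function $\varphi_2\in C_c^\infty(\{|y|<1\})$, such that
$$
\int\frac{\overline{\varphi_1(z)}}{1-iz}\,dz=1,\qquad\int\varphi_2(y)\,dy=1.
$$
This is possible because the first integral equals $2\pi\int e^{-\zeta}\overline{\hat\varphi_1(\zeta)}\,d\zeta$. Set $\varphi(z,y)=\varphi_1(z)\varphi_2(y)$. For $R,N\geq1$ and $T>0$, define
$$
\psi_N(x)=\varphi\big(RN(x_1-T),N^\theta x'\big).
$$
The spectrum of $\psi_N$ lies in $\{|\xi|\geq RN\}$, and $\|\psi_N\|_{L^2}=R^{-1/2}N^{-s}\|\varphi\|_{L^2}$. For $r>0$, the part of a function $g$ at frequencies $|\xi|\geq RN$ has $L^2$ norm at most $C(RN)^{-r}\|g\|_{B^r_{2,\infty}}$. Hence
\begin{equation}\label{eq:test}
|(\psi_N,g)|\leq C_r\,R^{-r-\frac12}N^{-r-s}\|g\|_{B^r_{2,\infty}},
\end{equation}
where $C_r$ depends only on $r$, $d$ and $\varphi$.

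\medskip
{\bf Step 2: Choice of the parameters.} We make four choices, in this order.
\begin{itemize}
\item[(i)] By \eqref{eq:cost}, there is $\mu>0$ with $\|\mu S_N^\theta g_*\|_{B^s_{2,q}}\leq\eps/3$ for all $N\geq1$.
\item[(ii)] As $s>\frac12$, there is $R>1$ with $\mu R^{s-1/2}>2C_s/\eps$.
\item[(iii)] Proposition \ref{prop:compress}, applied with $\delta=\mu/(4\|\varphi\|_{L^1})$, gives $T<T_0$, $U_*$, $\omega$ and $\delta'$.
\item[(iv)] As $s\leq s_*$, Proposition \ref{prop:control} gives a smooth solution $\tilde u$ on $[0,T]$ whose trace $U$ satisfies $\|U-U_*\|_\infty\leq\delta'$, and such that $\|\tilde u(0)-u_0\|_{B^s_{2,q}}\leq\eps/3$.
\end{itemize}
Let $w$ be the solution of \eqref{eq:par} on $[0,T]$ with this background $U$ and datum $\mu g_*$. By Proposition \ref{prop:layer} and Lemma \ref{lem:reg}, for large $N$ there is a smooth solution
$$
u_N(t,x)=\tilde u(t,x)+w_N\big(t,N(x_1-t),N^\theta x'\big)
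$$
on $[0,T]$, with $w_N(0)=\mu g_*$ and $w_N(T)\to w(T)$ uniformly. By (i) and (iv),
\begin{equation}\label{eq:small}
\|u_N(0)-u_0\|_{B^s_{2,q}}\leq\frac{2\eps}3.
\end{equation}

\medskip
{\bf Step 3: The lower bound.} A change of variables gives
$$
RN^{2s}(\psi_N,u_N(T))=RN^{2s}(\psi_N,\tilde u(T))+\int\overline{\varphi(z,y)}\,w_N\Big(T,\frac zR,y\Big)\,dz\,dy.
$$
The first term on the right tends to zero as $N\to\infty$, by \eqref{eq:test} with $r=s+1$. The second term converges. By \eqref{eq:compress} and the normalization of $\varphi$, its limit differs from $\omega\mu$ by at most $\delta\|\varphi\|_{L^1}=\mu/4$. Consequently, for $N$ large,
$$
|(\psi_N,u_N(T))|\geq\frac\mu2\,R^{-1}N^{-2s}.
$$
We fix such an $N$. Then \eqref{eq:test} with $r=s$ and (ii) imply
\begin{equation}\label{eq:large}
\|u_N(T)\|_{B^s_{2,\infty}}\geq\frac{\mu R^{s-1/2}}{2C_s}>\frac1\eps.
\end{equation}

\medskip
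{\bf Step 4: Compact support.} Fix $r>d/2$, so that $r>s$. Choose $\phi\in C_c^\infty(\R^d)$ close to $u_N(0)-u_0$ in $H^r$. By Lemma \ref{lem:stab} in the algebra $H^r$, the solution $u$ with datum $u_0+\phi$ exists on $[0,T]$, and $u(T)$ is as close to $u_N(T)$ in $H^r$ as we wish. It is smooth by Lemma \ref{lem:reg}. The theorem now follows from \eqref{eq:small} and \eqref{eq:large}.
\end{proof}

\section{Nonexistence of Local Solutions}

In this section $d=3$ and $f(u)=\sigma|u|^2u$. We call $u$ a \emph{weak solution} on $[0,T]$ if it belongs to $L^\infty(0,T;H^1)\cap C^0([0,T];L^2)$ and satisfies \eqref{eq:hw} in the sense of distributions. Since $H^1\subset L^6$, such a solution is Lipschitz in time with values in $L^2$, and it is weakly continuous with values in $H^1$. We denote by $P_n$ the Fourier projection onto $\{|\xi|>n\}$.

We need to know that a weak solution with a smooth datum is the smooth one. The proof is a relative energy argument of the type used by Struwe \cite{St}.

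\begin{lemma}[Weak-strong uniqueness]\label{lem:ws}
There is an absolute constant $\delta_0>0$ with the following property. Let $v$ be a smooth solution and $u$ a weak solution on $[0,T]$, with $u(0)=v(0)$. If $\sigma=-1$, assume in addition that
\begin{equation}\label{eq:high}
\sup_{t}\|P_nu(t)\|_{H^1}\leq\delta_0
\end{equation}
for some $n$. Then $u=v$ on $[0,T]$.
\end{lemma}

\begin{proof}
Let $w=u-v$, so that $i\partial_tw=D_mw+f(u)-f(v)$. Put
$$
\mathcal H=\frac12(w,D_mw)+\int\mathcal N,\qquad\mathcal N=\frac\sigma4\big(|u|^4-|v|^4\big)-\Re\big(\overline{f(v)}w\big).
$$
The constants $C$ and $K$ below may depend on $u$ and $v$.

\medskip
{\bf Step 1: Time derivatives.} The functions $\partial_tw$, $D_mw$ and $f(u)$ are bounded in $L^2$, and the last two are weakly continuous in time. Taking difference quotients, we see that $\mathcal H$ is Lipschitz and that, for almost every $t$,
$$
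\mathcal H'=\Re\big(D_mw+f(u)-f(v),\partial_tw\big)+\Re\big(f(u)-f(v)-f'(v)w,\partial_tv\big),
$$
where $f'(v)w=\sigma(2|v|^2w+v^2\bar w)$. The first term equals $\Re(i\partial_tw,\partial_tw)=0$. The second is bounded by $C\int(|w|^2+|w|^3)$.

Next, $\frac d{dt}\|w\|_{L^2}^2=2\Im(w,f(u)-f(v))$. We have $|f(u)-f(v)-f(w)|\leq C(|w|+|w|^2)$ and $\Im(w,f(w))=0$, so this derivative obeys the same bound. Since $H^{1/2}\subset L^3$ and $w$ is bounded in $H^{1/2}$, we obtain
\begin{equation}\label{eq:deriv}
|\mathcal H'|+\Big|\frac d{dt}\|w\|_{L^2}^2\Big|\leq C\|w\|_{H^{1/2}}^2.
\end{equation}

\medskip
{\bf Step 2: Coercivity.} We claim that
\begin{equation}\label{eq:coerc}
\mathcal H\geq\frac14(w,D_mw)-K\|w\|_{L^2}^2.
\end{equation}
If $\sigma=+1$, this follows from $\mathcal N\geq0$, which holds by convexity. If $\sigma=-1$, we use
$$
|\mathcal N|\leq\frac14|w|^4+|v||w|^3+\frac32|v|^2|w|^2\leq\frac12|w|^4+\frac52|v|^2|w|^2.
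$$
The functions $v$ and $(1-P_n)u$ are uniformly bounded, so $|w|\leq B+|P_nu|$ for some constant $B$. By the H\"older and Sobolev inequalities,
$$
\frac12\int|w|^4\leq B^2\|w\|_{L^2}^2+\|P_nu\|_{L^6}^2\|w\|_{L^3}^2\leq B^2\|w\|_{L^2}^2+C_0\delta_0^2\,(w,D_mw),
$$
with an absolute constant $C_0$. The choice $C_0\delta_0^2=\frac14$ gives \eqref{eq:coerc}.

\medskip
{\bf Step 3: Conclusion.} By \eqref{eq:coerc}, the quantity $X=\mathcal H+(K+1)\|w\|_{L^2}^2$ controls $\|w\|_{H^{1/2}}^2$. Hence $X'\leq CX$ by \eqref{eq:deriv}. As $X(0)=0$, Gronwall's lemma gives $w=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
For $n\geq1$, let $\mathcal E_n$ be the set of data in $H^1$ that admit a weak solution on $[0,1/n]$ satisfying $\sup_t\|u(t)\|_{H^1}\leq n$ and, when $\sigma=-1$, the bound \eqref{eq:high}. A solution in $C^0([0,T];H^1)$ has compact range, so its datum lies in $\mathcal E_n$ for large $n$. When $\sigma=+1$, the datum of any weak solution lies in some $\mathcal E_n$. By Baire's theorem, it remains to prove that each $\mathcal E_n$ is closed and has empty interior. We can then take $\mathcal O=H^1\setminus\bigcup_n\mathcal E_n$.

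\medskip
{\bf Step 1: $\mathcal E_n$ is closed.} Let $u_0^j\in\mathcal E_n$ converge to $u_0$ in $H^1$, and let $u^j$ be corresponding solutions. They are bounded in $H^1$ and uniformly Lipschitz in $L^2$. After passing to a subsequence, $u^j(t)\rightharpoonup u(t)$ in $H^1$ for every $t\in[0,1/n]$. By Rellich's theorem the convergence is strong in $L^3_{\rm loc}$, and therefore $f(u^j(t))\rightharpoonup f(u(t))$ in $L^2$. We may thus pass to the limit in the time-integrated equation. The Lipschitz bound and the bounds defining $\mathcal E_n$ are preserved under weak limits. Hence $u_0\in\mathcal E_n$.

\medskip
{\bf Step 2: $\mathcal E_n$ contains no ball.} Every ball in $H^1$ contains a ball centered at a point of $H^\infty$. By Theorem \ref{thm:inflation} with $s=1$ and $q=2$, it therefore contains the datum of a smooth solution $v$ on some interval $[0,T]$, with $T<1/n$ and $\|v(T)\|_{H^1}>n$. If $v(0)$ belonged to $\mathcal E_n$, Lemma \ref{lem:ws} would identify the corresponding weak solution with $v$ on $[0,T]$. This would give $\|v(T)\|_{H^1}\leq n$, a contradiction.
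\end{proof}

\appendix

\section{Stability and Persistence of Regularity}

For completeness, we record the two standard facts used above.

\begin{lemma}\label{lem:stab}
Let $\mathcal U(t)$ be a strongly continuous group of isometries of a Banach space $X$. Let $F:[0,T]\times X\to X$ be continuous, and Lipschitz in the second variable on bounded sets, uniformly in $t$. Given $\tilde w\in C^0([0,T];X)$ and $g\in X$, put
$$
\rho=\sup_{t\in[0,T]}\Big\|\tilde w(t)-\mathcal U(t)g+i\int_0^t\mathcal U(t-t')F(t',\tilde w(t'))\,dt'\Big\|_X.
$$
Let $K$ be a Lipschitz constant for $F$ on the ball of radius $1+\sup_t\|\tilde w(t)\|_X$. If $\rho e^{KT}<1$, then the equation
$$
w(t)=\mathcal U(t)g-i\int_0^t\mathcal U(t-t')F(t',w(t'))\,dt'
$$
has a unique solution $w\in C^0([0,T];X)$, and $\sup_t\|w(t)-\tilde w(t)\|_X\leq\rho e^{KT}$.
\end{lemma}

\begin{proof}
The contraction principle gives a unique local solution, which extends as long as it stays bounded. While $\|w-\tilde w\|_X\leq1$, we have
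$$
\|w(t)-\tilde w(t)\|_X\leq\rho+K\int_0^t\|w(t')-\tilde w(t')\|_X\,dt'.
$$
Gronwall's lemma bounds the left side by $\rho e^{KT}<1$. By continuity, the solution and the bound extend to $[0,T]$.
\end{proof}

\begin{lemma}\label{lem:reg}
Every datum in $H^\infty(\R^d)$ launches a smooth solution of \eqref{eq:hw} on some time interval. If $u\in C^0([0,T];\A)$ solves \eqref{eq:hw} and $u(0)\in H^\infty$, then $u$ is smooth on $[0,T]$.
\end{lemma}

\begin{proof}
For $r>d/2$, the space $H^r$ is an algebra contained in $\A$. The contraction principle gives local solutions in both spaces, and they agree by uniqueness in $\A$. The Moser estimate $\|f(u)\|_{H^r}\leq C\|u\|_{L^\infty}^{2k}\|u\|_{H^r}$ and Gronwall's lemma show that the $H^r$ norm stays finite as long as the $\A$ norm is bounded.
\end{proof}

\end{document}
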